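# Countable stationary reflection and approachability at singular cardinals of every cofinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be singular of cofinality $\theta$. Sharon and Viale proved, under an arithmetic hypothesis on $\lambda$, that simultaneous reflection of $\theta$ stationary subsets of $\lambda$ makes almost all points of cofinality $\lambda$ in $\kappa^+$ weakly approachable. We remove the arithmetic hypothesis outside the first three successors of singular cardinals of cofinality $\theta$. We also show that, once $\lambda>\min(2^\theta,\theta^{+3})$, reflection of countably many sets suffices, however large $\theta$ is. Under GCH the only exceptions are the successors of cardinals of cofinality $\theta$, and these exceptions are necessary. The method also gives a Silver-type theorem for approachability in ZFC.

## 1. Introduction

Throughout, $\theta$ and $\lambda$ are infinite regular cardinals, and $S^\nu_\lambda=\{\delta<\nu:\operatorname{cf}\delta=\lambda\}$.

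Let $\kappa$ be singular. A set $S\subseteq\kappa^+$ belongs to the *weak approachability ideal* $I[\kappa^+,\kappa]$ if there are a club $C$ and sets $a_\alpha\in[\kappa^+]^{<\kappa}$ $(\alpha<\kappa^+)$ with the following property: every $\delta\in S\cap C$ has a cofinal subset of order type $\operatorname{cf}\delta$, each of whose proper initial segments is contained in some $a_\alpha$ with $\alpha<\delta$. Replacing "contained in" by "equal to" gives Shelah's ideal $I[\kappa^+]$. Both ideals are $\kappa^+$-complete and contain $S^{\kappa^+}_{\le\operatorname{cf}\kappa}$. They coincide when $\kappa$ is a strong limit [E].

The principle $R(\lambda,\theta)$ says that there is a stationary $S\subseteq\lambda$ such that any $\theta$ stationary subsets of $S$ reflect at a common point of uncountable cofinality.

### Previous results

**Theorem (Sharon–Viale [SV]).** *Let $\theta=\operatorname{cf}\kappa<\lambda<\kappa$. Assume $R(\lambda,\theta)$, and assume that either $\lambda<\theta^{+\omega}$ or $\mu^\theta<\lambda$ for all $\mu<\lambda$. Then $S^{\kappa^+}_\lambda\in I[\kappa^+,\kappa]$.*

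For $\theta=\omega$ and $\lambda>\omega_2$, they also showed that PFA can replace reflection. To my knowledge these remain the strongest positive results of this kind.

Some hypothesis is needed. Jakob and Levine [JL] forced $S^{\aleph_{\omega+1}}_{\aleph_n}\notin I[\aleph_{\omega+1}]$ for any given $n\geq1$, and Jakob [J] did so for all $n\ge 1$ at once. Jakob and Poveda [JP] obtained failure at a prescribed $\lambda>\operatorname{cf}\kappa$ for singular $\kappa$ of any cofinality.

### New results

For $\mu$ singular of cofinality $\theta$, let $m(\mu)$ be the least size of a family $\mathcal P\subseteq[\mu]^{<\mu}$ such that every member of $[\mu]^\theta$ meets some member of $\mathcal P$ in $\theta$ points. Then $\mu^+\le m(\mu)\le\mu^\theta$.

Call $\lambda$ **$\theta$-critical** if there is a singular $\mu$ of cofinality $\theta$ with
$$\mu<\lambda\le\min(\mu^{+3},m(\mu)).$$
A given $\lambda$ is $\theta$-critical for at most one $\theta$.

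Let $R^-(\lambda,\omega)$ be the following weakening of $R(\lambda,\omega)$: there is a stationary $S\subseteq\lambda$ such that, for any stationary $S_n\subseteq S$ $(n<\omega)$, there is a point at which $S_n$ reflects for infinitely many $n$. PID denotes the P-ideal dichotomy.

**Theorem A.** *Let $\theta=\operatorname{cf}\kappa<\lambda<\kappa$, with $\lambda$ not $\theta$-critical. Each of the following implies $S^{\kappa^+}_\lambda\in I[\kappa^+,\kappa]$.*

1. *$R(\lambda,\theta)$ holds.*
2. *$\lambda>\min(2^\theta,\theta^{+3})$, and either $R^-(\lambda,\omega)$ or PID holds.*

Both arithmetic alternatives of Sharon and Viale imply that $\lambda$ is not $\theta$-critical, so (1) contains their theorem. The main improvement is (2), whose reflection hypothesis does not depend on $\theta$. For uncountable $\theta$, even $R(\lambda,\omega)$ is in general strictly weaker than $R(\lambda,\theta)$ [HL].

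**Corollary B.** *Let $\kappa>\lambda$ be singular of cofinality $\theta$. Then $S^{\kappa^+}_\lambda\in I[\kappa^+,\kappa]$ in each of these cases.*

1. *GCH and $R(\lambda,\omega)$ hold, and $\lambda$ is not the successor of a cardinal of cofinality $\theta$.*
2. *$\lambda$ is weakly inaccessible and $R(\lambda,\omega)$ holds.*
3. *Either PFA holds or some cardinal $\le\lambda$ is strongly compact; $\lambda>\min(2^\theta,\theta^{+3})$; and $\lambda$ is not the successor of a singular cardinal of cofinality $\theta$.*

Section 7 shows that the exception in (1) is necessary, both for successors of regular cardinals and for successors of singular cardinals.

**Theorem C (ZFC).** *Let $\kappa$ be singular of uncountable cofinality $\theta$, and let $\min(2^\theta,\theta^{+3})<\lambda<\kappa$. If $S^{\nu^+}_{\le\lambda}\in I[\nu^+,\nu]$ for stationarily many singular $\nu<\kappa$, then $S^{\kappa^+}_\lambda\in I[\kappa^+,\kappa]$. If $\lambda$ is not $\theta$-critical, it suffices to assume this for $S^{\nu^+}_\lambda$ in place of $S^{\nu^+}_{\le\lambda}$.*

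Levine [L] proved a related compactness theorem for weak square, assuming that $\kappa$ is a strong limit carrying a suitable good scale. Theorem C needs neither assumption.

Our last theorem also covers the critical cardinals. Starred relations between functions on $\theta$ are taken modulo bounded sets. Let $\langle g_\alpha\rangle$ be $<^*$-increasing. A function $h$ is an *exact upper bound* (eub) of $\langle g_\alpha:\alpha<\delta\rangle$ if $g_\alpha<^*h$ for all $\alpha<\delta$, and every $u<^*h$ satisfies $u<^*g_\alpha$ for some $\alpha<\delta$. A point $\delta$ of cofinality $\lambda>\theta$ is *good* if there is such an $h$ with $\operatorname{cf}h(i)=\lambda$ for all large $i$.

When $\operatorname{cf}\kappa=\theta>\omega$, Shelah proved that there is a continuous increasing sequence of cardinals $\langle\kappa_i:i<\theta\rangle$, cofinal in $\kappa$, such that $\prod_i\kappa_i^+$ carries a *scale*: a $<^*$-increasing cofinal sequence of length $\kappa^+$ (see [AM]).

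**Theorem D.** *Let $\omega<\theta=\operatorname{cf}\kappa<\lambda<\kappa$, and fix such a scale. Assume either $R(\lambda,\omega_1)$, or that $R(\lambda,\omega)$ holds and $\lambda$ is not $\omega$-critical. Then a set $S\subseteq S^{\kappa^+}_\lambda$ belongs to $I[\kappa^+,\kappa]$ if and only if all but nonstationarily many of its points are good.*

## 2. Matrices

We use the uniform transitive covering matrices of [SV]. A *$\theta$-matrix* on a regular cardinal $\nu>\theta$ is a family $D=\langle D(i,\beta):i<\theta,\beta<\nu\rangle$ such that:

- **(M1)** $\langle D(i,\beta):i<\theta\rangle$ is $\subseteq$-increasing with union $\beta$;
- **(M2)** $\alpha\in D(i,\beta)$ implies $D(i,\alpha)\subseteq D(i,\beta)$;
- **(M3)** if $\operatorname{cf}\beta>\omega$, then some $D(i,\beta)$ contains a club of $\beta$.

A set is *covered at $\beta$* if it is contained in some $D(i,\beta)$. It is then covered at every larger ordinal. It is *covered* (*below $\delta$*) if it is covered at some $\beta$ (some $\beta<\delta$). A limit ordinal $\delta$ is *$D$-approachable* if it has a cofinal subset all of whose bounded subsets are covered below $\delta$.

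If $\lambda>\theta$ and $e:\lambda\to\delta$ is increasing, continuous and cofinal, the *pullback*
$$D^e(i,\xi)=\{\zeta<\xi:e(\zeta)\in D(i,e(\xi))\}$$
is a $\theta$-matrix on $\lambda$. A set $x$ is $D^e$-covered exactly when $e[x]$ is $D$-covered below $\delta$.

For singular $\kappa$, a *small matrix* on $\kappa^+$ is a $\operatorname{cf}(\kappa)$-matrix whose entries have size $<\kappa$.

**Lemma 2.1.** *Let $\kappa$ be singular of cofinality $\theta$, and let $\langle\kappa_i:i<\theta\rangle$ be increasing cardinals $\ge\theta$, cofinal in $\kappa$.*

1. *For $\beta<\kappa^+$, let $\mathcal B_\beta\subseteq[\beta]^{<\kappa}$ have size at most $\theta$. There is a small matrix $D$ with $|D(i,\beta)|\le\kappa_i$ in which every member of $\mathcal B_\beta$ is covered at $\beta$.*
2. *$S\in I[\kappa^+,\kappa]$ if and only if there are a small matrix $D$ and a club $E$ such that every point of $S\cap E$ is $D$-approachable.*

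*Proof.* (1) Enlarge $\mathcal B_\beta$ so that its union is $\beta$ and, for limit $\beta$, it contains a club of $\beta$ of order type $\operatorname{cf}\beta$. Enumerate it as $\langle b_j:j<\theta\rangle$, allowing repetitions and empty sets. Put $B(i,\beta)=\bigcup\{b_j:j\le i,\ |b_j|\le\kappa_i\}$ and, recursively,
$$D(i,\beta)=B(i,\beta)\cup\bigcup_{\alpha\in B(i,\beta)}D(i,\alpha).$$
The requirements follow by induction on $\beta$.

(2) For the backward direction, enumerate the entries of $D$ by $a_{\theta\cdot\beta+i}=D(i,\beta)$. For the forward direction, take witnesses $\langle a_\alpha\rangle$ and $C$. Choose an increasing $u:\kappa^+\to\kappa^+$ with $a_\alpha\subseteq u(\alpha)$. Apply (1) with $\mathcal B_{u(\alpha)}=\{a_\alpha\}$, and let $E$ consist of the limit ordinals in $C$ closed under $u$. ∎

Call $H$ *homogeneous* if there is $i$ such that $\alpha\in D(i,\beta)$ for all $\alpha<\beta$ in $H$. The next lemma is Shelah's club guessing argument from pcf theory (see [AM]). Versions for covering matrices appear in [LH] and [LS].

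**Lemma 2.2.** *Let $D$ be a $\theta$-matrix on $\nu$ and let $\sigma>\theta$ be regular. If the order type of $Y\subseteq\nu$ is a regular cardinal $\ge\sigma^{+3}$, then $Y$ has a homogeneous subset of order type $\sigma$.*

*Proof.* By Shelah's club guessing theorem [AM], there are clubs $C_\eta\subseteq\eta$ of order type $\sigma$, for $\eta\in S^{\sigma^{++}}_\sigma$, such that every club of $\sigma^{++}$ contains some $C_\eta$.

Build a continuous increasing sequence $\langle\beta_\xi:\xi\le\sigma^{++}\rangle$ below $\sup Y$, with $\beta_{\xi+1}\in Y$, subject to this requirement: for each $\eta$, if $\{\beta_\zeta:\zeta\in C_\eta,\ \zeta\le\xi\}$ is covered below $\sup Y$, then it is covered at $\beta_{\xi+1}$. This is possible because $\operatorname{cf}(\sup Y)>\sigma^{++}$.

By (M3) at $\beta_{\sigma^{++}}$, there is a club $E\subseteq\sigma^{++}$ of limit ordinals such that $\{\beta_\xi:\xi\in E\}$ is covered below $\sup Y$. Fix $C_\eta\subseteq E$. For $\xi\in C_\eta$, let $\xi'$ be the next element of $C_\eta$, and choose $i_\xi$ with
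$$\{\beta_\zeta:\zeta\in C_\eta,\ \zeta\le\xi\}\subseteq D(i_\xi,\beta_{\xi+1}),\qquad \beta_{\xi+1}\in D(i_\xi,\beta_{\xi'}).$$
There is an unbounded $U\subseteq C_\eta$ on which $i_\xi$ has a constant value $i$. For $\xi<\zeta$ in $U$, we have $\beta_{\xi+1}\in D(i,\beta_{\xi'})$ and $\beta_{\xi'}\in D(i,\beta_{\zeta+1})$. By (M2), $\{\beta_{\xi+1}:\xi\in U\}$ is homogeneous. ∎

## 3. Stability

Let $D$ be a $\theta$-matrix on $\lambda$. A *monotone system* is a family of sets $F(i,\beta)$ $(i<\theta,\beta<\lambda)$ such that $\alpha\in D(i,\beta)$ implies $F(i,\alpha)\subseteq F(i,\beta)$. The matrix $D$ is itself an example. If $\alpha<\beta$, then $F(i,\alpha)\subseteq F(i,\beta)$ for all large $i$.

A set $x$ is *$F$-stable* if there is $\gamma<\lambda$ such that, for every $\beta\ge\gamma$,
$$F(i,\beta)\cap x=F(i,\gamma)\cap x\quad\text{for all large }i.$$
Every ordinal above a witness $\gamma$ is also a witness. For $F=D$ this is a form of the downward coherence studied in [V2] and [LS].

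**Lemma 3.1.** *Let $F$ be a monotone system for a $\theta$-matrix $D$ on $\lambda$.*

1. *If $\chi\ge\theta$ and $\lambda>\min(2^\chi,\chi^{+3})$, every set of size $\le\chi$ is $F$-stable.*
2. *If $\lambda>\min(2^\theta,\theta^{+3})$ is not $\theta$-critical, every set of size $<\lambda$ is $F$-stable.*
3. *If $x\subseteq\lambda$ is $D$-stable and all its subsets of size $\le\theta$ are covered, then $x$ is covered.*

*Proof.* (1) Let $|x|\le\chi$. If $2^\chi<\lambda$, the map $\beta\mapsto\langle F(i,\beta)\cap x:i<\theta\rangle$ is constant on an unbounded set. By monotonicity, any member of that set is a witness.

Suppose $\chi^{+3}<\lambda$ and $x$ is not stable. Recursively choose an unbounded $Y\subseteq\lambda$ such that, for consecutive $\alpha<\beta$ in $Y$, we have $F(i,\alpha)\cap x\ne F(i,\beta)\cap x$ for unboundedly many $i$. By monotonicity this holds for all $\alpha<\beta$ in $Y$.

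Take a homogeneous $H\subseteq Y$ of order type $\chi^+$. For each large $i$, the sequence $\langle F(i,\beta)\cap x:\beta\in H\rangle$ is increasing, hence eventually constant. Since $\theta\le\chi$, all these sequences are constant on a common tail of $H$. This contradicts the choice of $Y$.

(2) Induct on $\mu=|x|$. By (1) we may assume $\mu>\theta$ and $\lambda\le\mu^{+3}$. If $\operatorname{cf}\mu<\theta$, write $x$ as a union of fewer than $\theta$ smaller sets. A common witness for these is a witness for $x$.

Otherwise there is $\mathcal P\subseteq[x]^{<\mu}$ of size $<\lambda$ such that every $\theta$-sequence from $x$ has $\theta$ terms in a single member of $\mathcal P$:

- If $\operatorname{cf}\mu>\theta$, use the initial segments of an enumeration of $x$ in type $\mu$.
- If $\operatorname{cf}\mu=\theta$, then $m(\mu)<\lambda$ because $\lambda$ is not $\theta$-critical. Use a family witnessing this, together with all singletons.

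Let $\gamma$ be a common witness for the members of $\mathcal P$. If $\gamma$ is not a witness for $x$, there are $\beta>\gamma$ and, for unboundedly many $i$, points $a_i\in x\cap F(i,\beta)\setminus F(i,\gamma)$. Some $y\in\mathcal P$ contains $a_i$ for unboundedly many $i$. This contradicts that $\gamma$ is a witness for $y$.

(3) Let $\gamma$ be a witness. If $x$ is not covered at $\gamma$, choose $a_i\in x\setminus D(i,\gamma)$ for each $i<\theta$. The set of these points is covered at some $\beta\ge\gamma$. For large $i$ we get $a_i\in D(i,\beta)\cap x=D(i,\gamma)\cap x$, a contradiction. ∎

Let $h$ be an eub of $\langle f_\alpha:\alpha<\delta\rangle$. Extending partial functions by zero gives:

**(E)** If $U\subseteq\theta$ is unbounded and $u(i)<h(i)$ for all large $i\in U$, then there is $\alpha<\delta$ with $u(i)<f_\alpha(i)<h(i)$ for all large $i\in U$.

In particular, $h(i)$ is a limit ordinal for all large $i$.

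The next lemma is a form of Shelah's theorem on exact upper bounds. We derive it from Lemma 3.1.

**Lemma 3.2.** *Let $D$ be a $\theta$-matrix on $\nu$. Let $f_\beta:\theta\to\mathrm{Ord}$ $(\beta<\nu)$ satisfy $f_\alpha(i)<f_\beta(i)$ whenever $\alpha\in D(i,\beta)$. Suppose $\delta<\nu$ has cofinality $\lambda>\min(2^\theta,\theta^{+3})$. Then $\langle f_\alpha:\alpha<\delta\rangle$ has an eub $h$ with $\operatorname{cf}h(i)\le\lambda$ for all large $i$. If $\lambda$ is not $\theta$-critical, then $\operatorname{cf}h(i)=\lambda$ for all large $i$.*

*Proof.* Fix a continuous increasing cofinal $e:\lambda\to\delta$ and put $g_\xi=f_{e(\xi)}$. Then $F(i,\xi)=\{(i,s):s<g_\xi(i)\}$ is a monotone system for $D^e$.

Fix an ordinal $\Omega$ above all the values $g_\xi(i)$. A *grid* is a set $X\subseteq\theta\times\mathrm{Ord}$ containing $\theta\times\{\Omega\}$. Put
$$p^X_\xi(i)=\min\{s\ge g_\xi(i):(i,s)\in X\}.$$
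If $X$ is $F$-stable, there is $p^X$ with $p^X_\xi=^*p^X$ for all large $\xi$. This $p^X$ is a $<^*$-upper bound of the $g_\xi$. All grids of size $\theta$ are stable by Lemma 3.1(1).

We claim that some grid $X$ of size $\theta$ satisfies $p^{X'}=^*p^X$ for all grids $X'\supseteq X$ of size $\theta$. Otherwise build increasing grids $X_\varepsilon$ $(\varepsilon<\theta^+)$ of size $\theta$ with $p^{X_{\varepsilon+1}}\ne^*p^{X_\varepsilon}$. Since $\lambda>\theta^+$, a single $\xi$ satisfies $p^{X_\varepsilon}=^*p_\xi^{X_\varepsilon}$ for all $\varepsilon$. For each $i$, the ordinal $p^{X_\varepsilon}_\xi(i)$ is nonincreasing in $\varepsilon$. So $p^{X_\varepsilon}_\xi$ is eventually constant, a contradiction.

Let $h=p^X$ for such an $X$. Given $u<^*h$, let $X'$ be the union of $X$ and the graph of $u$. For large $\xi$ we have $p^{X'}_\xi=^*h$, which forces $u<^*g_\xi$. Thus $h$ is an eub.

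If $\operatorname{cf}h(i)>\lambda$ on an unbounded set, then $u(i)=\sup\{g_\xi(i):\xi<\lambda,\ g_\xi(i)<h(i)\}$ contradicts (E).

Finally, suppose that $\lambda$ is not $\theta$-critical and $\operatorname{cf}h(i)<\lambda$ on an unbounded set $U$. Take a grid $X'$ of size $<\lambda$ whose $i$-th section contains a cofinal subset of $h(i)$ for each $i\in U$. It is stable by Lemma 3.1(2). The upper bound $p^{X'}$ is below $h$ at all large $i\in U$, contradicting (E). ∎

## 4. Using reflection

**Lemma 4.1.** *Assume $R(\lambda,\theta)$, where $\lambda>\theta$ is not $\theta$-critical. Every $\theta$-matrix $D$ on $\lambda$ has an unbounded set $T\subseteq\lambda$ all of whose bounded subsets are covered.*

*Proof.* The first step is from [SV]. Let $S$ witness reflection. For each $a<\lambda$ there is $i$ such that $\{\beta\in S:a\in D(i,\beta)\}$ is stationary. So there are $i_0$ and an unbounded $T$ such that
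$$S_a=\{\beta\in S:a\in D(i_0,\beta)\}$$
is stationary for all $a\in T$. We observe:

$(\ast)$ If $x\subseteq T$ and $S_a$ reflects at $\eta$ for every $a\in x$, then $x$ is covered at $\eta$.

Indeed, take $i\ge i_0$ such that $D(i,\eta)$ contains a club of $\eta$. For $a\in x$, pick $\beta\in S_a\cap D(i,\eta)$. Then $a\in D(i,\beta)\subseteq D(i,\eta)$.

Hence all subsets of $T$ of size $\le\theta$ are covered. If $\lambda>\theta^{+3}$, parts (2) and (3) of Lemma 3.1 finish the proof.

If $\lambda\le\theta^{+3}$, induct on the size $\mu\in(\theta,\lambda)$ of $x\subseteq T$. Such a $\mu$ is regular. Enumerate $x$ in type $\mu$. Its proper initial segments are covered at a common $\beta<\lambda$, and cofinally many lie in the same $D(i,\beta)$. So $x\subseteq D(i,\beta)$. ∎

**Proof of Theorem A(1).** Take a small matrix $D$ on $\kappa^+$. Applying Lemma 4.1 to its pullbacks shows that every point of cofinality $\lambda$ is $D$-approachable. Now use Lemma 2.1(2). ∎

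PID is the following consequence of PFA [T]. If $\mathcal J$ is a P-ideal of countable subsets of $X$, then either some uncountable subset of $X$ has all its countable subsets in $\mathcal J$, or $X$ is a countable union of sets with no infinite subset in $\mathcal J$. The PID argument below is Viale's [V2]. He also used a reflection principle similar to $R^-$ in [V1].

**Lemma 4.2.** *Assume $R^-(\lambda,\omega)$ or PID, and let $\lambda>\min(2^\theta,\theta^{+3})$. Every $\omega$-matrix $D$ on $\lambda$ has an unbounded set $T\subseteq\lambda$ all of whose subsets of size $\le\theta$ are covered.*

*Proof.* By Lemma 3.1(1), applied to an $\omega$-matrix with $\chi=\theta$, all sets of size $\le\theta$ are $D$-stable.

Let $\mathcal J$ be the ideal of countable subsets of $\lambda$ that meet every entry of $D$ in a finite set. If $x$ is countable with stability witness $\gamma$, then the trace on $x$ of any entry is contained in some $D(n,\gamma)$. So a subset of $x$ belongs to $\mathcal J$ as soon as it meets each $D(n,\gamma)$ in a finite set.

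We first find an unbounded $T$ with no infinite subset in $\mathcal J$. Under $R^-(\lambda,\omega)$, the set $T$ constructed in Lemma 4.1 works, by $(\ast)$.

Under PID, note that $\mathcal J$ is a P-ideal. Given $x_n\in\mathcal J$, take a witness $\gamma$ for $\bigcup_n x_n$. Then $\bigcup_n(x_n\setminus D(n,\gamma))$ belongs to $\mathcal J$ and almost contains each $x_n$. A subset of $\lambda$ of size $\aleph_1$ is bounded, so it meets some entry in an infinite set. The second alternative of PID therefore holds, and it supplies $T$.

Suppose a countable $x\subseteq T$ is not covered. Take a witness $\gamma>\sup x$ and points $a_n\in x\setminus D(n,\gamma)$. Then $\{a_n:n<\omega\}$ is an infinite member of $\mathcal J$, a contradiction. So all countable subsets of $T$ are covered. By Lemma 3.1(3), so are all subsets of size $\le\theta$. ∎

**Proof of Theorem A(2) for $\theta=\omega$.** Take a small matrix $D$ on $\kappa^+$. Apply Lemma 4.2, and then Lemma 3.1(2) and (3), to its pullbacks. Every point of cofinality $\lambda$ is $D$-approachable. ∎

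## 5. Transferring covers from smaller singular cardinals

This section contains the main new argument. As in Silver's theorem, it rests on pressing down along a club of $\kappa$.

Let $\omega<\theta=\operatorname{cf}\kappa<\lambda<\kappa$. Fix a continuous increasing sequence of cardinals $\langle\kappa_i:i<\theta\rangle$, cofinal in $\kappa$, with $\kappa_0>\lambda$. Let $L$ be the set of nonzero limit ordinals below $\theta$. For $i\in L$, the cardinal $\kappa_i$ is singular of cofinality $\operatorname{cf}i$. Fix the following, arbitrary for now:

- a small matrix $D_i$ on $\kappa_i^+$ for each $i\in L$;
- a club $E_i\subseteq\kappa_i^+$ for each $i<\theta$;
- functions $g_\beta\in\prod_i\kappa_i^+$ for $\beta<\kappa^+$.

Take a small matrix $D$ on $\kappa^+$ with $|D(i,\beta)|\le\kappa_i$. Recursively let $f_\beta(i)$ be the least element of $E_i$ above $g_\beta(i)$ and above all $f_\alpha(i)$ with $\alpha\in D(i,\beta)$. Thus
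$$\alpha\in D(i,\beta)\ \Longrightarrow\ f_\alpha(i)<f_\beta(i).\tag{1}$$

For $\beta$ of cofinality $\omega$, choose an increasing cofinal sequence $\langle\beta_n:n<\omega\rangle$ and put $\bar f_\beta(i)=\sup_n f_{\beta_n}(i)$. Since $\theta>\omega$, this function is independent of the chosen sequence modulo bounded sets, and
$$f_\alpha<^*\bar f_\beta\le^*f_\beta\qquad(\alpha<\beta).\tag{2}$$

For $i\in L$, $k<\theta$ and $\gamma<\kappa^+$, let $Z_i(k,\gamma)$ be the closure in the ordinals of
$$\bigcup\{D_i(j,f_\gamma(i)):j<\operatorname{cf}i,\ |D_i(j,f_\gamma(i))|\le\kappa_k\}.$$
Then $|Z_i(k,\gamma)|\le\kappa_k$. Define
$$Y(k,\gamma)=\{\beta<\gamma:\operatorname{cf}\beta=\omega\text{ and }\bar f_\beta(i)\in Z_i(k,\gamma)\text{ for unboundedly many }i\in L\}.$$

**Lemma 5.1.** $|Y(k,\gamma)|\le\kappa_k^{+3}<\kappa$.

*Proof.* Otherwise, with $\sigma=\kappa_k^+$, Lemma 2.2 gives an increasing $D$-homogeneous sequence $\langle\beta_\varepsilon:\varepsilon<\sigma\rangle$ in $Y(k,\gamma)$. Let $i_*$ witness homogeneity. By (2), for each $\varepsilon$ there is $i\in L$ with $i\ge i_*$ such that
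$$f_{\beta_\varepsilon}(i)<\bar f_{\beta_{\varepsilon+1}}(i)\le f_{\beta_{\varepsilon+1}}(i)\quad\text{and}\quad\bar f_{\beta_{\varepsilon+1}}(i)\in Z_i(k,\gamma).$$
One $i$ works for $\sigma$ many $\varepsilon$. For $\varepsilon<\varepsilon'$ among them, (1) gives
$$\bar f_{\beta_{\varepsilon+1}}(i)\le f_{\beta_{\varepsilon+1}}(i)\le f_{\beta_{\varepsilon'}}(i)<\bar f_{\beta_{\varepsilon'+1}}(i).$$
So $|Z_i(k,\gamma)|\ge\sigma$, a contradiction. ∎

By Lemma 2.1(1), fix a small matrix $D^*$ on $\kappa^+$ in which every $Y(k,\gamma)$ is covered at $\gamma$.

Suppose $\delta<\kappa^+$ and $h$ is an eub of $\langle f_\alpha:\alpha<\delta\rangle$. Applying (E) to $f_\delta$ shows that $h\le^*f_\delta$. Applying it to $i\mapsto\sup(E_i\cap h(i))$ then shows that
$$h(i)<\kappa_i^+\text{ and }h(i)\text{ is a limit point of }E_i,\text{ for all large }i.\tag{3}$$

**Lemma 5.2 (Transfer).** *Let $\delta\in S^{\kappa^+}_\lambda$, let $h$ be an eub of $\langle f_\alpha:\alpha<\delta\rangle$, and let $\chi\le\lambda$ be an uncountable cardinal. Suppose that for each $i$ in a stationary set $W\subseteq L$ there is a cofinal $T_i\subseteq h(i)$ whose bounded subsets of size $<\chi$ are $D_i$-covered below $h(i)$.*

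*Then there is a cofinal $A\subseteq\delta$ of order type $\lambda$ whose subsets of size $<\chi$ are $D^*$-covered below $\delta$.*

*Proof.* For $\alpha<\delta$ and all large $i\in W$, let $t_\alpha(i)$ be the least element of $T_i$ that is $\ge f_\alpha(i)$. Starting from any $\alpha_0<\delta$, use (E) to choose $\alpha_0<\alpha_1<\cdots<\delta$ such that, for each $n$ and all large $i\in W$,
$$f_{\alpha_n}(i)\le t_{\alpha_n}(i)<f_{\alpha_{n+1}}(i).$$
Let $\beta=\sup_n\alpha_n<\delta$. Since $\theta>\omega$,
$$\bar f_\beta(i)=\sup_n t_{\alpha_n}(i)\quad\text{for all large }i\in W.\tag{4}$$
Let $A$ be a cofinal subset of $\delta$, of order type $\lambda$, consisting of such points $\beta$. Write $\langle\alpha^\beta_n:n<\omega\rangle$ for the sequence attached to $\beta$.

Let $x\subseteq A$ have size $<\chi$, and choose $\gamma_0<\delta$ with $x\subseteq\gamma_0$. For $i\in W$, let $y_i$ consist of those values $t_{\alpha^\beta_n}(i)$, for $\beta\in x$ and $n<\omega$, that are defined and below $f_{\gamma_0}(i)$. By (2) and (4),
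$$\text{for each }\beta\in x,\quad\bar f_\beta(i)\text{ lies in the closure of }y_i\text{ for all large }i\in W.\tag{5}$$

For large $i\in W$, the set $y_i$ is a bounded subset of $T_i$ of size $<\chi$. So it is $D_i$-covered at some ordinal below $h(i)$. By (E), there is a single $\gamma\in(\gamma_0,\delta)$ such that $y_i$ is $D_i$-covered at $f_\gamma(i)$ for all large $i\in W$.

An entry covering $y_i$ has size $<\kappa_i$, hence at most $\kappa_{k(i)}$ for some $k(i)<i$. By Fodor's lemma, $k(i)$ has a constant value $k$ on a stationary set $W'\subseteq W$. For $i\in W'$, the closure of $y_i$ is contained in $Z_i(k,\gamma)$. By (5), $x\subseteq Y(k,\gamma)$. Thus $x$ is $D^*$-covered at $\gamma$. ∎

## 6. Proofs of the remaining results

**Proof of Theorem A(2) for $\theta>\omega$.** Use the construction of Section 5 with arbitrary data. Fix $\delta\in S^{\kappa^+}_\lambda$. By (1) and Lemma 3.2, there is an eub $h$ with $\operatorname{cf}h(i)=\lambda$ for all large $i$.

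For large $i\in S^\theta_\omega$, pull $D_i$ back along a continuous increasing cofinal map $\lambda\to h(i)$. The result is an $\omega$-matrix on $\lambda$. By Lemma 4.2, there is a cofinal $T_i\subseteq h(i)$ whose subsets of size $\le\theta$ are $D_i$-covered below $h(i)$.

Lemma 5.2, with $\chi=\theta^+$, gives a cofinal $A\subseteq\delta$ of order type $\lambda$ whose subsets of size $\le\theta$ are $D^*$-covered below $\delta$. Pull $D^*$ back along the increasing enumeration of the closure of $A$ in $\delta$. By Lemma 3.1(2) and (3), all bounded subsets of $A$ are $D^*$-covered below $\delta$.

So every $\delta\in S^{\kappa^+}_\lambda$ is $D^*$-approachable. The matrix $D^*$ does not depend on $\delta$, so Lemma 2.1(2) applies. ∎

**Proof of Theorem C.** The hypothesis holds at $\nu=\kappa_i$ for all $i$ in a stationary set $W\subseteq L$. For these $i$, choose $D_i$ and $E_i$ to witness it as in Lemma 2.1(2), and carry out the construction of Section 5.

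Given $\delta\in S^{\kappa^+}_\lambda$, take $h$ from Lemma 3.2. For large $i$ we have $h(i)\in E_i$ by (3). Also $\operatorname{cf}h(i)\le\lambda$, with equality if $\lambda$ is not $\theta$-critical. Thus $h(i)$ is $D_i$-approachable for all large $i\in W$. By Lemma 5.2 with $\chi=\lambda$, the point $\delta$ is $D^*$-approachable. ∎

**Proof of Theorem D.** Let $\langle g_\beta:\beta<\kappa^+\rangle$ be the scale. Discarding initial coordinates, assume $\kappa_0>\lambda$.

The forward direction is standard. If $|a|<\kappa$, the pointwise supremum $\sup_{\alpha\in a}g_\alpha$ is $<^*$ some $g_\gamma$. So if $S\in I[\kappa^+,\kappa]$, then for almost all $\delta\in S$ we can recursively choose a cofinal sequence $\langle\alpha_\xi:\xi<\lambda\rangle$, inside a set witnessing weak approachability, with $\sup_{\zeta<\xi}g_{\alpha_\zeta}<^*g_{\alpha_\xi}$. Pass to an unbounded subsequence on which these inequalities hold from a fixed coordinate on. Its pointwise supremum witnesses that $\delta$ is good.

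For the converse, suppose first that $\theta=\omega_1$ and $\lambda$ is $\omega$-critical. Then $R(\lambda,\omega_1)$ holds and $\lambda$ is not $\omega_1$-critical, so Theorem A(1) applies.

In all other cases there is $\sigma\in\{\omega,\omega_1\}$ such that $\sigma<\theta$, $R(\lambda,\sigma)$ holds, and $\lambda$ is not $\sigma$-critical. Run Section 5 with the given scale. For club many $\delta$, the sequences $\langle f_\alpha:\alpha<\delta\rangle$ and $\langle g_\alpha:\alpha<\delta\rangle$ are $<^*$-cofinal in each other, and so have the same eubs.

Let such a $\delta\in S^{\kappa^+}_\lambda$ be good, with witness $h$. By Lemma 4.1 applied to pullbacks, $h(i)$ is $D_i$-approachable for all large $i\in S^\theta_\sigma$. By Lemma 5.2 with $\chi=\lambda$, the point $\delta$ is $D^*$-approachable. ∎

**Proof of Corollary B.** We may assume $\theta<\lambda$. Cases (1) and (2) follow directly from Theorem A(2).

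For (3), recall that PFA implies PID, and also implies $\nu^{\aleph_0}=\nu^+$ for all singular $\nu$ of countable cofinality [V1]. A strongly compact $\rho\le\lambda$ implies $R(\lambda,\omega)$ and, by Solovay's theorem, the same equality for such $\nu>\rho$ (see [E], [Je]). In the latter case, any singular $\mu$ with $\mu<\lambda\le\mu^{+3}$ lies above $\rho$.

It therefore suffices to prove $m(\mu)\le\mu^+$ when $\mu$ is singular of cofinality $\theta$ and $\nu^{\aleph_0}=\nu^+$ for all singular $\nu$ of countable cofinality in some interval $(\rho,\mu]$ with $\rho<\mu$. This is clear if $\theta=\omega$.

Otherwise take a continuous sequence $\langle\mu_i:i<\theta\rangle$ above $\rho$, cofinal in $\mu$, with a scale $\langle g_\gamma:\gamma<\mu^+\rangle$ in $\prod_i\mu_i^+$. For $i\in S^\theta_\omega$, enumerate $[\mu_i]^{\aleph_0}$ as $\langle s^i_\eta:\eta<\mu_i^+\rangle$, and fix surjections $\pi_{i,\gamma}:\mu_i\to g_\gamma(i)+1$. For $k<\theta$ and $\gamma<\mu^+$, put
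$$y(k,\gamma)=\bigcup\{s^i_{\pi_{i,\gamma}(\zeta)}:i\in S^\theta_\omega,\ i>k,\ \zeta<\mu_k\}.$$
Each of these sets has size $<\mu$.

Let $x\in[\mu]^\theta$. If no $\mu_i$ contains $\theta$ points of $x$, then $x$ is cofinal in $\mu$. So for almost all $i\in S^\theta_\omega$, some $s^i_{u(i)}\subseteq x$ is cofinal in $\mu_i$. Choose $\gamma$ with $u<^*g_\gamma$. By Fodor's lemma there is $k$ such that $u(i)\in\pi_{i,\gamma}[\mu_k]$ for stationarily many $i$. Then $x\cap y(k,\gamma)$ is cofinal in $\mu$, and so has size $\theta$. The sets $\mu_i$ and $y(k,\gamma)$ witness $m(\mu)\le\mu^+$. ∎

## 7. Sharpness

The following examples use Shelah's argument for the failure of approachability above a supercompact cardinal [Sh]. An example like (1), for $\theta=\omega$, appears at the end of [SV].

**Proposition 7.1.** *Assume GCH. Let $\rho_0<\rho_1$ be supercompact, let $\theta<\rho_1$, and put $\kappa=\rho_1^{+\theta}$.*

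1. *There is a singular $\mu\in(\rho_0,\rho_1)$ of cofinality $\theta$ such that $S^{\kappa^+}_{\mu^+}\notin I[\kappa^+,\kappa]$, although $R(\mu^+,\sigma)$ holds for all regular $\sigma<\rho_0$.*
2. *If $\theta\ge\rho_0$, then $\operatorname{Col}(\theta,\mu)$ forces both $R(\theta^+,\omega)$ and $S^{\kappa^+}_{\theta^+}\notin I[\kappa^+,\kappa]$.*

*Proof.* We use the standard fact that, for regular $\lambda\ge\rho_0$, fewer than $\rho_0$ stationary subsets of $S^\lambda_\omega$ reflect simultaneously at a point of cofinality $<\rho_0$.

(1) Let $S$ be the union of the sets $S^{\kappa^+}_{\mu^+}$, where $\mu=\rho^{+\theta}$ for an inaccessible $\rho$ with $\max(\rho_0,\theta)<\rho<\rho_1$. By completeness of the ideal, it suffices to show $S\notin I[\kappa^+,\kappa]$.

Otherwise take $D$ and $E$ as in Lemma 2.1(2). Let $j$ witness that $\rho_1$ is $\kappa^+$-supercompact. Then $\delta=\sup j[\kappa^+]$ lies in $j(S\cap E)$, so some cofinal $H\subseteq\delta$ witnesses that $\delta$ is $j(D)$-approachable.

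For $\alpha<\kappa^+$, let $\eta_\alpha$ be the least element of $H$ above $j(\alpha)$. Choose $\alpha'<\kappa^+$ and $i_\alpha<\theta$ with
$$j(\alpha)\in j(D)(i_\alpha,\eta_\alpha),\qquad H\cap(\eta_\alpha+1)\subseteq j(D)(i_\alpha,j(\alpha')).$$
Let $i_\alpha=i$ on an unbounded set $U$. By (M2) and elementarity, $U\cap\beta\subseteq D(i,\beta')$ for every $\beta\in U$. This is impossible once $|U\cap\beta|=\kappa$.

(2) The forcing has size $\mu$, adds no sequences of length $<\theta$, and makes $\lambda=(\mu^+)^V$ equal to $\theta^+$. Every stationary subset of $S^\lambda_\omega$ in the extension contains a stationary set from $V$. A countable sequence of such sets lies in $V$, and their reflection at a point of cofinality $<\rho_0$ is preserved. So $R(\lambda,\omega)$ holds.

In the extension, every member of $[\kappa^+]^{<\kappa}$ is contained in one from $V$. Every club of $\kappa^+$ contains one from $V$. Every cofinal subset of an ordinal of cofinality $\lambda$ contains a cofinal subset from $V$. Thus, if $S^{\kappa^+}_\lambda$ belonged to the ideal in the extension, an enumeration of $([\kappa^+]^{<\kappa})^V$ in type $\kappa^+$ would witness the same in $V$. This contradicts (1). ∎

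Hence the exceptions in Corollary B(1) cannot be removed. Without GCH, two ranges remain undecided:

- in Theorem A, the cardinals $\lambda\in\{\mu^{++},\mu^{+3}\}$ with $\mu$ singular of cofinality $\theta$ and $m(\mu)\ge\lambda$;
- in Theorem A(2), the cardinals $\lambda\in\{\theta^{++},\theta^{+3}\}$ with $2^\theta\ge\lambda$.

Under the hypotheses of Theorem D, a counterexample in either range must have stationarily many points of cofinality $\lambda$ that are not good.
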